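\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hMM}{\widehat{\mathbf{M}}}
\newcommand{\x}{\times}
\newcommand{\ww}{\wedge}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\crs}{\operatorname{cr}}

\title{Linking numbers of pairs of measured foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define asymptotic linking numbers for two measured foliations of
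dimensions $k$ and $l$ on a closed oriented manifold of dimension
$k+l+1$, by closing up large pieces of their leaves to integral cycles.
If the Ruelle--Sullivan cycles are null-homologous and almost all pairs
of leaves are disjoint, the average asymptotic linking number equals the
Hopf integral whenever the latter converges absolutely. Nothing is
assumed about the growth of the leaves or the Betti numbers, and both
measures may be singular. This extends theorems of Arnold, Vogel and
Kotschick--Vogel, in which one foliation is a volume-preserving flow.
\end{abstract}

\maketitle

\section{Introduction}

Arnold~\cite{A,AK} showed that the Hopf invariant of two divergence-free
vector fields on a homology three-sphere measures how their orbits link.
One closes long orbit segments by short paths, divides the linking number
by the product of the times, and averages the limit over the starting
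points. Vogel~\cite{V} gave a proof for all such fields, with convergence
in $L^1$, and Contreras and Iturriaga~\cite{CI} treated invariant measures
of a nonsingular flow on $S^3$. Kotschick and Vogel~\cite{KV} replaced one
flow by a measured foliation of codimension two, on a manifold of any
dimension with $b_1=0$. They close up only the orbits; the foliation
enters through its Ruelle--Sullivan cycle.

Leaves of higher dimension are hard to close up, because the boundary of a
piece of a leaf may be as large as the piece. Rivi\`ere~\cite{R} and
Khesin~\cite{Kh} obtained ergodic interpretations of the Hopf integral for
foliations defined by smooth forms by averaging a linking form along the
leaves, using leafwise diffusion in place of closed cycles. Lizarbe Chira
and Schweitzer~\cite{LS} do form cycles, for volume-preserving actions of
$\R^k$ and $\R^l$ on a convex domain in $\R^{k+l+1}$, and ask for
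extensions to other manifolds and to foliations. Exhaustions of leaves
that admit small caps are used in~\cite{MP} to define asymptotic homology
classes.

In this paper we prove Arnold's theorem for two measured foliations of
arbitrary dimensions $k,l\geq1$, with null-homologous Ruelle--Sullivan
cycles, on any closed oriented manifold of dimension $k+l+1$. We close up
pieces of leaves of both foliations and take the integer linking numbers
of the resulting cycles. Divided by the sizes of the pieces, these
converge in $L^1$, and the integral of the limit is the Hopf integral. We
assume only that almost all pairs of leaves are disjoint and that the Hopf
integral converges absolutely for every linking form, so that the two
sides of the formula make sense. Both conditions are automatic if one of
the measures is smooth. The result contains the formula of~\cite{KV},
without the hypothesis $b_1=0$, and answers the question of~\cite{LS} for
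closed manifolds. As in~\cite{V,KV,LS} the convergence is in the mean; we
obtain convergence almost everywhere only along a subsequence.

Section~\ref{s:prelim} sets up the Hopf integral on the blow-up of the
diagonal, a space used for helicity in~\cite{CP}. In
section~\ref{s:close} we show that equidistributed pieces of leaves can be
closed by caps of negligible volume, even if the leaves are not amenable.
Connected pieces of this kind exist by an ergodic theorem of
Tserunyan~\cite{T}, whereas metric balls need not admit such caps.
Section~\ref{s:cross} contains an estimate for crossing numbers, in the
spirit of~\cite{FH}. In section~\ref{s:link} we use it to show that
\emph{all} small caps lead to the same limit after a generic small
displacement. The main results are Proposition~\ref{p:limit} and
Theorem~\ref{t:main}, and Example~\ref{e:sharp} shows that the convergence
hypothesis cannot be omitted. In section~\ref{s:GV} we extend the
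application to Godbillon--Vey invariants in~\cite{KV} to families of
nonsingular foliations.

\section{Preliminaries}\label{s:prelim}

Let $M$ be a closed connected oriented Riemannian manifold of dimension
$n=k+l+1$, with $k,l\geq1$. A \emph{chain} is a finite integral
combination of Lipschitz simplices, regarded as a current, and $\MM$
denotes mass. Disjoint boundaries $Z=\partial S$ and $Z'$ of dimensions
$k$ and $l$ have the integer linking number $\lk(Z,Z')=S\cdot Z'$. The
letter $c$ stands for positive constants that depend only on data fixed
once and for all.

Let $\Delta\subset M\x M$ be the diagonal and $r$ the distance function.
Replacing $\Delta$ by its unit normal bundle gives a compact manifold with
boundary $\hM$. Over a chart of $M$ it has coordinates $x$, $u=|y-x|$ and
$\theta=(y-x)/u$. We fix a metric on $\hM$ and denote its norm by
$\|\cdot\|$. A $j$-vector $\zeta$ off the diagonal satisfies
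\begin{equation}\label{e:norms}
c^{-1}|\zeta|\leq\|\zeta\|\leq c\,r^{-j}|\zeta|\ .
\end{equation}
Dually, a form bounded on $M\x M$ is bounded on $\hM$, and a $j$-form
bounded on $\hM$ is $O(r^{-j})$. For a current $T$ of finite mass that
does not charge $\Delta$, we write $\hMM_\rho(T)$ for the mass of
$T$ on $\{r\leq\rho\}$, computed with $\|\cdot\|$.

By a \emph{linking form} we mean a smooth $(n-1)$-form $L$ on $\hM$ which,
as a current on $M\x M$, satisfies
\begin{equation}\label{e:dL}
dL=\Theta\pm[\Delta]\ ,
\end{equation}
where $\Theta$ is a finite sum of products of closed forms on the two
factors. Since $\Theta$ vanishes on $S\x Z'$, Stokes's theorem gives
\[
\lk(Z,Z')=(Z\x Z')(L)
\]
for one of the two signs, which we adopt. Such forms are well known,
cf.~\cite{BC}. If $\psi$ is a global angular form of the normal bundle,
cut off away from $\Delta$, then $d\psi=\Phi\pm[\Delta]$ for a Thom form
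$\Phi$, see~\cite{BT}. The K\"unneth theorem gives $\Phi=\Theta+d\psi_0$
with $\psi_0$ smooth, and one takes $L=\pm(\psi-\psi_0)$. We fix $L$.

To achieve general position, choose vector fields $V_1,\dots,V_p$ spanning
every tangent space of $M$. For $v$ in the open unit ball $B\subset\R^p$,
let $g_v^t$ be the flow of $V_v=\sum v_qV_q$. In the charts of a finite
atlas,
\[
g_v^tx=x+tF(t,x,v)\ ,\qquad F(0,x,v)=V_v(x)\ ,
\]
with $F$ smooth. Fix $t_0\in(0,1)$ so small that $F(t,x,\cdot)$ is a
submersion on $\overline B$ for $|t|\leq t_0$. For $0<t\leq t_0$ the image
of $dv$ under $v\mapsto g_v^tx$ then has density at most $ct^{-n}$ and is
supported within distance $ct$ of $x$. Hence, for each fixed $s\in(0,n)$,
\begin{equation}\label{e:riesz}
\int_B r(g_v^tx,y)^{-s}\,dv\leq c\,t^{-s}\ .
\end{equation}

A $k$-dimensional \emph{measured foliation} $(\FF,\nu)$ is one of the
following.
\begin{itemize}
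\item[(R)] A smooth oriented foliation of $U=M$, or an oriented compact
lamination $U\subset M$ whose charts have continuous leafwise derivatives
of all orders, with an arbitrary holonomy-invariant transverse Radon
measure $\nu$. Here $\xi$ denotes the unit $k$-vector field orienting the
leaves.
\item[(S)] The kernel foliation of a smooth closed decomposable
$(n-k)$-form $\beta$ on $U=\{\beta\neq0\}$, with the measure $\nu$ defined
by $\beta$. Here we fix a volume form on $M$, and $\xi$ is the $k$-vector
field whose contraction with it is $\beta$.
\end{itemize}
Let $m$ be the Riemannian volume of the leaves divided by $|\xi|$, and
$\mu$ the finite measure on $U$ that is locally the product of $m$ and
$\nu$. In case (S) the measure $\mu$ is the given volume form. If moreover
$k=1$, then $\xi$ is an arbitrary divergence-free vector field and $m$ is
time. The Ruelle--Sullivan cycle~\cite{S} is
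$C(\omega)=\int\omega(\xi)\,d\mu$.

Write $\bar f(x)=\int f\,d\mu_x$ for the conditional expectation of
$f\in L^1(\mu)$ with respect to the saturated Borel sets, and put
$C_x(\omega)=\int\omega(\xi)\,d\mu_x$. Then $C=\int C_x\,d\mu(x)$.

\begin{lem}\label{l:comp}
For almost every $x$ the current $C_x$ is a cycle.
\end{lem}
\begin{proof}
Testing against a countable $C^1$-dense set of forms, it suffices to show
that $1_SC$ is closed for every saturated Borel set $S$. This current is
defined by the invariant measure $1_S\nu$, which settles case (R). In case
(S) it is closed in $U$. Let $\chi_\eps=\chi(|\xi|/\eps)$, where $\chi=0$
on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The functions $|d\chi_\eps||\xi|$
are uniformly bounded and tend to zero pointwise. So the identity
$1_SC(d(\chi_\eps\omega))=0$ passes to the limit $\eps\to0$.
\end{proof}

Let $(\GG,\nu')$ be a second measured foliation, of dimension $l$. All
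objects attached to it carry a prime.

\begin{defn}\label{d:adm}
The pair $(\FF,\nu)$, $(\GG,\nu')$ is \emph{admissible} if
\begin{enumerate}
\item for $\mu\x\mu'$-almost all $(x,y)$, the leaf of $\FF$ through $x$
and the leaf of $\GG$ through $y$ are disjoint, and
\item $\iint\|\xi(x)\x\xi'(y)\|\,d\mu(x)\,d\mu'(y)<\infty$.
\end{enumerate}
If in addition $C$ and $C'$ are null-homologous over $\R$, the \emph{Hopf
integral} of the pair is
\[
H(\FF,\GG)=(C\x C')(L)=\iint L\big(\xi(x)\x\xi'(y)\big)\,d\mu(x)\,d\mu'(y)\ .
\]
\end{defn}

Condition (2) holds if and only if this integral converges absolutely for
every linking form. Indeed, we may add to $L$ any exact form on $\hM$, and
finitely many forms $df_1\ww\dots\ww df_{n-1}$ span the $(n-1)$-covectors
at all points of $\hM$.

Suppose $\FF$ is of type (S) and $\beta=d\alpha$. Integrating
$\beta(x)\ww L(x,y)$ over $x$ gives a smooth form in $y$, which
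by~\eqref{e:dL} is a primitive of $\pm\beta$. As $C'$ vanishes on closed
forms, we obtain
\begin{equation}\label{e:hopf}
H(\FF,\GG)=\pm C'(\alpha)\ ,
\end{equation}
with a sign depending only on $k$ and $l$. For $k=1$ this is the integral
considered in~\cite{KV}.

We call $\iint r^{1-n}\,d\mu\,d\mu'$ the \emph{energy} of two measures.

\begin{prop}\label{p:adm}
The pair is admissible in each of the following cases.
\begin{itemize}
\item[(a)] The energy of $\mu$ and $\mu'$ is finite. This holds if one of
them has bounded density, in particular if one foliation is of type (S).
\item[(b)] Both foliations are nonsingular foliations of $M$, condition
(1) holds, and near each point there are coordinates in which both are
real analytic. This holds if $\FF=\GG$ and no leaf is an atom of both
measures.
\end{itemize}
\end{prop}
\begin{proof}
In case (a), condition (2) follows from~\eqref{e:norms}. If two embedded
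discs or simplices of dimensions $k$ and $l$ meet, then their pairs of
points with $r\leq\rho$ have measure at least $\rho^{n-1}/c$ for small
$\rho$, so their energy is infinite. By Fubini's theorem almost all pairs
of plaques from countable atlases are therefore disjoint. Since the
saturation of a null set is null, (1) follows.

In case (b) it suffices to bound, uniformly, the volume in $\hM$ of
$P\x P'\setminus\Delta$, for plaques $P,P'$ in compact analytic charts. In
the coordinates $(x,u,\theta)$ these sets form a bounded globally
subanalytic family of dimension $n-1$. The number of components of their
intersections with affine subspaces is uniformly bounded~\cite{DM}, and
the Crofton formula bounds their volumes.
\end{proof}

\section{Closing up the leaves of a measured foliation}\label{s:close}

A \emph{piece} $D$ of a leaf is a nonzero finite sum of compact Lipschitz
domains in that leaf, with the orientation of the leaf. Its \emph{size}
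$|D|$ is its $m$-measure, counted with multiplicity. Thus
$\MM(D)\leq c|D|$.

\begin{defn}\label{d:erg}
An \emph{ergodic sequence} for $(\FF,\nu)$ consists of pieces $D_i(x)$ of
the leaf through $x$, Borel in $x$, with the following properties:
\begin{enumerate}
\item For almost all $x$ we have $|D_i(x)|\to\infty$ and
$\MM(\partial D_i(x))\leq c|D_i(x)|$.
\item The averages $A_if(x)=|D_i(x)|^{-1}\int_{D_i(x)}f\,dm$ are bounded
operators on $L^1(\mu)$, and $A_if\to\bar f$ in $L^1(\mu)$ for every $f$.
\end{enumerate}
\end{defn}

By the uniform boundedness principle,
\begin{equation}\label{e:dom}
\int A_if\,d\mu\leq c\int f\,d\mu\qquad\text{for all }f\geq0\ .
\end{equation}
Orbit segments of a volume-preserving flow, with times tending to
infinity, are ergodic sequences by the mean ergodic theorem. So are the
images of large boxes under a volume-preserving action of $\R^k$. For
general foliations we use the following result, whose measure-preserving
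case is due to Tucker-Drob.

\begin{thm}[\cite{T}]\label{t:T}
Let $\Gamma$ be a locally countable Borel graph on a standard probability
space, whose connectedness relation preserves null sets. There is an
increasing sequence of Borel subgraphs $\Gamma_i$ with finite components
such that, for every integrable $f$, the averages of $f$ over the
components of $\Gamma_i$, weighted by the Radon--Nikodym cocycle, converge
almost everywhere and in $L^1$ to the conditional expectation of $f$ with
respect to the $\Gamma$-invariant sets.
\end{thm}

\begin{thm}\label{t:pieces}
Every measured foliation has an ergodic sequence. On leaves of infinite
size the $D_i(x)$ can be taken to be increasing compact connected sets
containing $x$, with multiplicity one.
\end{thm}
\begin{proof}
Divide the metric on $U$ by $|\xi|^2$. The leaves are then complete and
have uniformly bounded geometry. In case (R) this follows from
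compactness. In case (S), take a ball about $x$ whose original radius is a
small multiple of $|\xi(x)|$, and rescale it to unit size. There
$\xi/|\xi(x)|$ is bounded away from zero and has bounded derivatives of
all orders, uniformly in $x$.

Fix a small $\rho>0$. Choose countably many transversals, each meeting
every leaf in a $\rho$-separated set, whose union is $\rho$-dense in every
leaf. Going through them in order, keep the points at distance at least
$\rho$ from all points kept before. This gives a Borel set $\NN$ that is
$\rho$-separated and $2\rho$-dense in every leaf. Let $P_z$ be the closed
Voronoi cell of $z\in\NN$ in its leaf. In normal coordinates at $z$,
rescaled by $1/\rho$, the bisectors between $z$ and its neighbours are
$C^1$-close to hyperplanes at distance at least $1/2$ from the origin.
Hence $P_z$ is star-shaped, with a uniformly Lipschitz radial function
taking values in $[1/2,2]$. In the original metric this gives
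\[
\MM(\partial P_z)\leq c|\xi(z)|^{k-1}\leq c|P_z|\ .
\]

The cells tile the leaves, and the invariance of $\nu$ gives
$\mu=\int_\NN m|_{P_z}\,d\nu(z)$. Let $\Gamma$ join points of $\NN$ whose
cells meet. Its components are the intersections of $\NN$ with the leaves.
The finite measure $|P_z|\,d\nu(z)$ has Radon--Nikodym cocycle
$|P_{z'}|/|P_z|$. Normalise it and apply Theorem~\ref{t:T}, and let
$D_i(x)$ be the union of the cells in the $\Gamma_i$-component of the cell
containing $x$. Then $A_i$ is a conditional expectation, and $A_if$ is the
weighted average of $z\mapsto|P_z|^{-1}\int_{P_z}f\,dm$. This proves (2).
The boundary estimate follows by summing over cells.

Let $S$ be the set of $x$ for which $\bigcup_iD_i(x)$ has finite size.
Since $A_i1_S=1_S$, it is saturated up to a null set. For almost every
$x\in S$, the measure $\mu_x$ is the normalised restriction of $m$ to this
union. As $\mu_x$ is constant along leaves, the union is the whole leaf.
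On $S$ we replace $D_i(x)$ by $i\,D_i(x)$, just as a periodic orbit is
traversed many times. Now (1) holds as well.
\end{proof}

Even if $C$ is null-homologous, its components $C_x$ need not be. To deal
with this, choose \emph{reference cycles} $R_q$, made of simplices of a
smooth triangulation, whose classes form a basis of $H_k(M,\R)$. Write
$[C_x]=\sum h_q(x)[R_q]$. The functions $h_q$ are bounded, and
\begin{equation}\label{e:mean}
\int h_q\,d\mu=0\qquad\text{if }[C]=0\ .
\end{equation}
Let $n_{q,i}(x)$ be an integer nearest to $h_q(x)|D_i(x)|$, so that
$|n_{q,i}|\leq c|D_i|$, and set
\[
C_x^*=C_x-\sum h_q(x)R_q\ ,\qquad D_i^*(x)=D_i(x)-\sum n_{q,i}(x)R_q\ .
\]
If $b_k(M)=0$, or if $\nu$ is ergodic and $[C]=0$, then $C_x^*=C_x$ and
$D_i^*=D_i$.

Let $\|\cdot\|_*$ be the norm on currents dual to the H\"older norm
$C^{1/2}$ on forms. Apply Definition~\ref{d:erg}(2) to the functions
$\omega(\xi)$. Since the unit ball of $C^{1/2}$ is compact in $C^0$, and
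$n_{q,i}/|D_i|\to h_q$ boundedly, we find
\begin{equation}\label{e:weak}
\int\big\|\,D_i^*(x)/|D_i(x)|-C_x^*\,\big\|_*\,d\mu(x)\longrightarrow0\ .
\end{equation}

\begin{defn}\label{d:caps}
A \emph{system of small caps} for an ergodic sequence consists of
$k$-chains $E_i(x)$, Borel in $x$, such that
\begin{enumerate}
\item $Z_i(x)=D_i^*(x)+E_i(x)$ is the boundary of a chain, and
\item $\int\MM(E_i(x))/|D_i(x)|\,d\mu(x)\to0$.
\end{enumerate}
We denote by $\delta_i$ the sum of this integral and the one
in~\eqref{e:weak}.
\end{defn}

We have not assumed that $\partial D_i$ is small compared with $D_i$.
Small caps exist nevertheless, because different parts of the boundary
nearly cancel in $M$.

\begin{lem}\label{l:fill}
Let $X_i$ be $k$-chains and $s_i\to\infty$. Suppose that
$\MM(\partial X_i)\leq cs_i$ and that $X_i/s_i$ converges weakly to the
boundary of a current $Y$. Then there are chains $E_i$ with
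$\MM(E_i)=o(s_i)$ such that $X_i+E_i$ is the boundary of a chain.
\end{lem}
\begin{proof}
Embed $M$ in a Euclidean space, and consider the cubical grid of small
mesh $\eps$. All chains below lie in a fixed tubular neighbourhood, which
has a Lipschitz retraction to $M$. The deformation
theorem~\cite[4.2.9]{F} gives
\[
X_i=P_i+Q_i+\partial S_i\ ,\qquad\MM(Q_i)\leq c\eps\,\MM(\partial X_i)\ ,
\]
where $P_i$ is an integral cubical chain, $Q_i$ and $S_i$ are Lipschitz
chains, and all are supported within $c\eps$ of $M$.

We also need a linear projection to the grid, given by smooth Whitney
forms. On $\R$ take a partition of unity
$\varphi_j(t)=\varphi(t/\eps-j)$, with $\varphi$ supported in $(-1,1)$.
Assign $\varphi_j$ to the $j$-th vertex, and $d\sum_{j'>j}\varphi_{j'}$ to
the edge following it. Taking products assigns a smooth form $w_\sigma$ to
each cube $\sigma$. The map $\Pi T=\sum T(w_\sigma)\,\sigma$ is weakly
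continuous, commutes with $\partial$ and fixes cubical chains. It
satisfies $\MM(\Pi T)\leq c\,\MM(T)$ with $c$ independent of $\eps$.

Put $W_i=s_i\Pi Y-\Pi S_i$. Since $P_i=\Pi P_i$, we have
\[
P_i-\partial W_i=\Pi(X_i-s_i\partial Y)-\Pi Q_i\ .
\]
Only finitely many cubes occur, so the first term on the right has mass
$o(s_i)$. The second has mass at most $c\eps s_i$. Round the coefficients
of $W_i$ to integers, obtaining $W_i'$. This changes $\partial W_i$ by a
mass bounded independently of $i$. The chain $E_i=\partial W_i'-P_i-Q_i$
therefore satisfies
\[
X_i+E_i=\partial(S_i+W_i')\ ,\qquad\limsup\MM(E_i)/s_i\leq c\eps\ .
\]
Retract to $M$, and let $\eps$ tend to zero slowly with $i$.
\end{proof}

\begin{thm}\label{t:caps}
Every ergodic sequence has a system of small caps.
\end{thm}
\begin{proof}
Let $e_i(x)$ be the infimum of $\MM(E)/|D_i(x)|$ over the chains $E$ for
which $D_i^*(x)+E$ bounds a chain. Taking $E=-D_i^*(x)$ shows that
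$e_i\leq c$. Finite lists of Lipschitz simplices with integer coefficients
form a standard Borel space, on which mass and the equation
$D_i^*(x)+E=\partial S$ are Borel. Hence $e_i$ is measurable. By the
Jankov--von Neumann theorem~\cite[18.1]{Ke}, we can select, in a Borel way
off a null set, chains $E_i(x)$ within $1/i$ of the infimum.

By~\eqref{e:weak}, every subsequence has a further subsequence along which
$D_i^*(x)/|D_i(x)|\to C_x^*$ for almost all $x$. The limit is a
null-homologous cycle, so Lemma~\ref{l:fill} gives $e_i(x)\to0$ along that
subsequence. By bounded convergence, $\int e_i\,d\mu\to0$.
\end{proof}

\begin{ex}\label{e:balls}
Metric balls in the leaves need not admit small caps. Map the fundamental
group of a closed surface $\Sigma$ of genus two onto a free group of rank
two in $SU(2)$. Form the suspension with fibre $SU(2)$ and Haar measure.
Fix a metric on $\Sigma$ outside a disc, replace the disc by a flat
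cylinder of length $\ell$ with a fixed lid, and lift the metric to the
leaves. Let $W$ be the outer half of the cylinder.

Suppose the balls $B(x,R)$ could be closed by chains of negligible
relative mass as $R\to\infty$. The resulting cycles project to multiples
of $[\Sigma]$. So the proportion of $B(x,R)$ lying over $W$ would tend to
$\operatorname{area}W/\operatorname{area}\Sigma$, which is close to $1/2$
for large $\ell$.

Let $N(R)$ be the number of lifts of the cylinder whose base meets
$B(x,R)$. The free group is not amenable, so $N(R+d)\geq2N(R)$ with $d$
independent of $\ell$. For large $R$, the ball has area at least
$N(R-1)/c$, and its part over $W$ has area at most $c\ell N(R-\ell/2)$.
The proportion is thus at most $c\ell\,2^{-\ell/2d}$, a contradiction for
large $\ell$.
\end{ex}

\section{Crossing numbers}\label{s:cross}

For $v\in B$ consider the submanifold of codimension $n$
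\[
\Lambda_v=\{(t,x,y)\mid y=g_v^tx\}\subset(0,t_0]\x M\x M\ .
\]
The union of the sets $\Lambda_v\x\{v\}$ projects submersively to
$(0,t_0]\x M\x M$. The preimage of a rectifiable set of dimension at most
$n-1$ thus has dimension at most $p-1$. Consequently, \emph{such a set
misses $\Lambda_v$ for almost every $v$.}

Let $X$ and $Y$ be chains of dimensions $k$ and $l$, and let
$0\leq s<t\leq t_0$. If $s=0$, assume that $X$ and $Y$ are disjoint. For
almost every $v$ we can then define the \emph{crossing number}
\[
\crs_{s,t}(X,Y)=([s,t]\x X\x Y)\cdot\Lambda_v\ .
\]
It counts with signs how often $X$ passes through $Y$ under the flow $g_v$
between the times $s$ and $t$.

Let $\phi\in C_c^\infty(B)$ with $|\phi|\leq1$. No constant below depends
on $\phi$. The average $\Psi=\int\phi(v)[\Lambda_v]\,dv$ is the fibre
integral of $\phi\,dv$ along the above submersion, hence a smooth
$n$-form. Integrating it over the time interval $[s,t]$ gives an
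$(n-1)$-form $\omega_{s,t}$, smooth off $\Delta$. By the area formula,
\begin{equation}\label{e:cr}
\int_B\phi(v)\crs_{s,t}(X,Y)\,dv=\pm(X\x Y)(\omega_{s,t})\ .
\end{equation}

\begin{lem}\label{l:cross}
The form $\omega_{s,t}$ is supported in $\{r\leq ct\}$, and satisfies
$\|\omega_{s,t}\|\leq c$ and $|\omega_{s,t}|\leq cs^{1-n}$. Consequently
\[
\int_B|\crs_{s,t}(X,Y)|\,dv\leq
\begin{cases}
c\,\hMM_{ct}(X\x Y)&\text{if $X$ and $Y$ are disjoint,}\\
c\,s^{1-n}\,\MM(X)\,\MM(Y)&\text{if }s>0\ .
\end{cases}
\]
\end{lem}
\begin{proof}
In a chart, $\Lambda_v$ is the zero set of $e=F(t,x,v)-(y-x)/t$. Hence
\[
\Psi=\pm\int_{\{v\,\mid\,e=0\}}\frac{\phi}{J}\;
de_1\ww\dots\ww de_n\;d\mathcal H^{p-n}(v)\ ,
\]
where $d$ acts on $(t,x,y)$ and $J$ is the normal Jacobian of $F$ in $v$.
By the choice of $t_0$, both $1/J$ and the measure of the domain of
integration are bounded. Where $e=0$ we have $|y-x|\leq ct$ and
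$|de|\leq c/t$. This gives the statement about the support. It also gives
$|\Psi|\leq ct^{-n}$, and so $|\omega_{s,t}|\leq cs^{1-n}$.

For the bound on $\hM$, note that $F=\int_0^1V_v(g_v^{\tau t}x)\,d\tau$,
and that the derivative of $V_v$ along its own flow is $DV_v\cdot V_v$. If
$t_0$ is small, Gronwall's inequality gives
$|V_v(g_v^tx)-V_v(x)|\leq|V_v(x)|/2$. Therefore $|F|\geq|V_v(x)|/2$ and
\[
|\partial_tF|\leq c|V_v(x)|\leq c|F|\ .
\]
Off the diagonal, use the coordinates $(x,u,\theta)$ of $\hM$, and replace
$t$ by $\sigma=u/t$. Then $e=F-\sigma\theta$ and
$\sigma\,dt=du-t\,d\sigma$, so
\[
de=\partial_xF\,dx+\frac{\partial_tF}{\sigma}\,(du-t\,d\sigma)
-\theta\,d\sigma-\sigma\,d\theta\ .
\]
Where $e=0$ we have $\sigma=|F|\leq c$, and all these coefficients are
bounded. Thus $\Psi$ is bounded in terms of $dx,du,d\theta,d\sigma$ and
vanishes for $\sigma>c$. Integrating over $\sigma$ gives
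$\|\omega_{s,t}\|\leq c$. The last assertion follows from~\eqref{e:cr} by
taking the supremum over $\phi$.
\end{proof}

Next we smooth the linking form. For $0<t\leq t_0$ put
\[
L_t=\int_B\phi(v)\,(g_v^t\x\mathrm{id})^*L\;dv\ .
\]

\begin{lem}\label{l:smooth}
The form $L_t$ is smooth on $M\x M$, and $\|L_t\|_{C^{1/2}}\leq ct^{-n}$.
Let $T$ be an $(n-1)$-current that does not charge $\Delta$, has finite
mass in $\hM$, and satisfies $T(d\kappa)=0$ for all smooth forms $\kappa$
on $\hM$. Then
\[
\Big|\,T(L_t)-T(L)\int_B\phi\,dv\,\Big|\leq c\,t\,\MM(T)+c\,\hMM_{ct}(T)\ .
\]
\end{lem}
\begin{proof}
Let $G_v(t,x,y)=(g_v^tx,y)$ and $\mathbf L=\int\phi(v)\,G_v^*L\,dv$. This
is the fibre integral of a smooth form on the blow-up of
$(0,t_0]\x M\x M\x B$ along $\bigcup\Lambda_v\x\{v\}$. The projection
forgetting $v$ is a submersion on this blow-up and on its boundary, so
$\mathbf L$ is smooth. Its restriction to time $t$ is $L_t$.

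From $|L|\leq cr^{1-n}$ and $|\nabla L|\leq cr^{-n}$ we get, for points
$w,w'$ in a chart of $M\x M$,
\[
|L(w)-L(w')|\leq c\,|w-w'|^{1/2}\big(r(w)^{1/2-n}+r(w')^{1/2-n}\big)\ .
\]
Here one uses the gradient bound if $|w-w'|$ is small compared with
$r(w)$, and the bound on $|L|$ otherwise. The H\"older estimate now
follows from~\eqref{e:riesz}.

By~\eqref{e:dL} we have $d\mathbf L=\int\phi\,G_v^*\Theta\,dv\pm\Psi$. Off
the diagonal, $\mathbf L$ extends smoothly to $t=0$, where it restricts to
$(\int\phi)L$. The homotopy formula gives
\[
L_t-\Big(\int\phi\Big)L=d\kappa+\Theta_t\pm\omega_{0,t}\ ,
\]
where $|\Theta_t|\leq ct$ and $\kappa$ is smooth on
$M\x M\setminus\Delta$. In view of Lemma~\ref{l:cross}, it remains to show
that $T(d\kappa)=0$.

The form $d\kappa$ is bounded on $\hM$, because all other terms in the
equation are. Using a collar, choose smooth maps $\iota_\eps$ from $\hM$
to its interior that have uniformly bounded derivatives and equal the
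identity outside the $\eps$-neighbourhood of the boundary. Then
$\iota_\eps^*\kappa$ is smooth on $\hM$, so $T(\iota_\eps^*d\kappa)=0$.
Dominated convergence gives $T(d\kappa)=0$.
\end{proof}

\section{Linking numbers between two measured foliations}\label{s:link}

Let $(\FF,\nu)$ and $(\GG,\nu')$ be an admissible pair with
null-homologous Ruelle--Sullivan cycles. Let $\eta$ and $\eta'$ be the
volume measures on the simplices of the two families of reference cycles.
We choose these cycles so that the pairs $(\mu,\eta')$, $(\eta,\mu')$ and
$(\eta,\eta')$ have finite energy. By~\eqref{e:riesz}, this is achieved by
moving first the $R_q'$ and then the $R_q$ by generic maps $g_v^{t_0}$.
Then
\[
\Omega=\|\xi\x\xi'\|\,\mu\x\mu'
+r^{1-n}(\mu\x\eta'+\eta\x\mu'+\eta\x\eta')
\]
is a finite measure on $M\x M\setminus\Delta$. In particular
$\Omega(r\leq\rho)\to0$ as $\rho\to0$.

\begin{lem}\label{l:closed}
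For almost all $(x,y)$, the current $T=C_x^*\x C_y'^{*}$ satisfies the
hypotheses of Lemma~\ref{l:smooth}.
\end{lem}
\begin{proof}
Since $\mu=\int\mu_x\,d\mu$, and likewise for $\mu'$, almost every $T$
gives no mass to $\Delta$, and
\begin{equation}\label{e:massT}
\iint\hMM_\rho(C_x^*\x C_y'^{*})\,d\mu\,d\mu'\leq c\,\Omega(r\leq\rho)\ .
\end{equation}
Expand $T$ into products of cycles, and let $\kappa$ be a smooth
$(n-2)$-form on $\hM$. Let $\chi_\eps$ vanish for $r\leq\eps$ and equal
$1$ for $r\geq2\eps$, with $|d\chi_\eps|\leq c/\eps$. Each product
vanishes on $d(\chi_\eps\kappa)$. These forms are bounded by $cr^{1-n}$
and converge to $d\kappa$ off $\Delta$. So each product of finite energy
vanishes on $d\kappa$.

This leaves only $C_x\x C_y'$, with both foliations of type (R). Let
$S,S'$ be saturated Borel sets. Using partitions of unity on the two
factors, write $\kappa$ as a finite sum of forms supported over products
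of foliation charts. Almost all pairs of plaques are disjoint, and by
Stokes's theorem the differential of each summand has integral zero over
their product. Condition (2) of Definition~\ref{d:adm} allows us to apply
Fubini's theorem, which gives $(1_SC\x1_{S'}C')(d\kappa)=0$. As $S$ and
$S'$ are arbitrary, $(C_x\x C_y')(d\kappa)=0$ almost everywhere. A
countable $C^1$-dense set of forms $\kappa$ suffices.
\end{proof}

Now take any ergodic sequences $D_i,D_j'$ and any systems of small caps
$E_i,E_j'$. Some genericity of the caps is necessary, since adding tiny
linked spheres to them changes the linking number arbitrarily. We
therefore displace the two caps in opposite directions, keeping them
attached to the pieces. Choose $a_i,b_j\in(0,t_0/2]$ with
\[
a_i\to0\ ,\quad\delta_i\,a_i^{-n}\to0\ ,\qquad
b_j\to0\ ,\quad\delta_j'\,b_j^{-n}\to0\ .
\]
With $G_v(t,x)=g_v^tx$, define the closed-up pieces
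\begin{align*}
\gamma_i(x,v)&=D_i^*(x)+G_v\big([0,a_i]\x\partial D_i(x)\big)
+g_v^{a_i}E_i(x)\ ,\\
\gamma_j'(y,v)&=D_j'^{*}(y)+G_{-v}\big([0,b_j]\x\partial D_j'(y)\big)
+g_v^{-b_j}E_j'(y)\ .
\end{align*}
The mass of $\gamma_i-D_i^*$ is at most $c(a_i|D_i|+\MM(E_i))$, so it is
still negligible in the mean compared with $|D_i|$. We omit indices and
base points when they are fixed. Both chains are boundaries, because
\begin{equation}\label{e:homot}
g_v^aZ-\gamma=\partial G_v([0,a]\x D^*)\ ,\qquad
g_v^{-b}Z'-\gamma'=\partial G_{-v}([0,b]\x D'^{*})\ .
\end{equation}

\begin{lem}\label{l:disj}
For almost all $(x,y,v)$ the cycles $\gamma$ and $\gamma'$ are disjoint,
and
\begin{align*}
\lk(\gamma,\gamma')=\lk(g_v^{a+b}Z,Z')
&\pm\crs_{0,a}(D^*,D'^{*})\pm\crs_{a,a+b}(D^*,D'^{*})\\
&\pm\crs_{b,a+b}(D^*,E')\pm\crs_{a,a+b}(E,D'^{*})\ .
\end{align*}
\end{lem}
\begin{proof}
The chains $D^*$ and $D'^{*}$ are disjoint for almost all $(x,y)$. For the
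leaves this is assumed, and for the reference cycles it follows from
finite energy, as in Proposition~\ref{p:adm}. Consider the triples
$(t,z,z')$ with $0<t\leq a+b$, with $z$ in $D^*$ or $E$, and with $z'$ in
$D'^{*}$ or $E'$, such that
\[
t\in\{a,b,a+b\}\quad\text{or}\quad z\in\partial D
\quad\text{or}\quad z'\in\partial D'\ .
\]
They lie in a rectifiable set of dimension $n-1$, so for almost every $v$
none of them belongs to $\Lambda_v$. Now $g_v^{t_1}z=g_v^{-t_2}z'$ is
equivalent to $g_v^{t_1+t_2}z=z'$. Hence $\gamma$ and $\gamma'$ are
disjoint, and all intersection numbers below are defined. Moreover,
$G_v([0,a]\x D^*)$ misses the middle summand of $\gamma'$.
By~\eqref{e:homot},
\begin{align*}
\lk(g_v^aZ,\gamma')-\lk(\gamma,\gamma')&=G_v([0,a]\x D^*)\cdot\gamma'\\
&=\pm\crs_{0,a}(D^*,D'^{*})\pm\crs_{b,a+b}(D^*,E')\ ,\\
\lk(g_v^aZ,g_v^{-b}Z')-\lk(g_v^aZ,\gamma')
&=\pm\,g_v^aZ\cdot G_{-v}([0,b]\x D'^{*})\\
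&=\pm\crs_{a,a+b}(D^*+E,D'^{*})\ .
\end{align*}
Add these equations, and use
$\lk(g_v^aZ,g_v^{-b}Z')=\lk(g_v^{a+b}Z,Z')$.
\end{proof}

\begin{prop}\label{p:limit}
The limit
\[
\lk(x,y)=\lim_{i,j\to\infty}
\frac{\lk\big(\gamma_i(x,v),\gamma_j'(y,v)\big)}{|D_i(x)|\,|D_j'(y)|}
\]
exists in $L^1(\mu\x\mu'\x dv)$ and equals $(C_x^*\x C_y'^{*})(L)$. In
particular it does not depend on $v$, on the ergodic sequences, on the
caps or on the displacements.
\end{prop}
\begin{proof}
Fix $i,j,x,y$, and put $t=a+b$, $s=|D|\,|D'|$ and $T=C_x^*\x C_y'^{*}$. By
Lemmas~\ref{l:disj} and~\ref{l:cross},
\begin{multline}\label{e:one}
\int_B\frac{|\lk(\gamma,\gamma')-\lk(g_v^tZ,Z')|}{s}\,dv\\
\leq c\,\frac{\hMM_{ct}(D^*\x D'^{*})}{s}
+c\,a^{1-n}\frac{\MM(E)}{|D|}+c\,b^{1-n}\frac{\MM(E')}{|D'|}\ .
\end{multline}
For $\phi$ as in section~\ref{s:cross}, Fubini's theorem
and~\eqref{e:riesz} give
\[
\int_B\phi(v)\lk(g_v^tZ,Z')\,dv=(Z\x Z')(L_t)\ .
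\]
Write
\[
\frac{Z\x Z'}{s}-T=\Big(\frac Z{|D|}-C_x^*\Big)\x\frac{Z'}{|D'|}
+C_x^*\x\Big(\frac{Z'}{|D'|}-C_y'^{*}\Big)\ .
\]
We apply the H\"older bound of Lemma~\ref{l:smooth} to these two terms.
The second part of that lemma applies to $T$ by Lemma~\ref{l:closed}.
Taking the supremum over $\phi$ yields
\begin{multline}\label{e:two}
\int_B\Big|\frac{\lk(g_v^tZ,Z')}{s}-T(L)\Big|\,dv
\leq c\,t+c\,\hMM_{ct}(T)\\
+c\,t^{-n}\Big(\Big\|\frac Z{|D|}-C_x^*\Big\|_*\frac{\MM(Z')}{|D'|}
+\Big\|\frac{Z'}{|D'|}-C_y'^{*}\Big\|_*\Big)\ .
\end{multline}

Now integrate over $x$ and $y$. Applying~\eqref{e:dom} in each variable,
together with the bound $|n_{q,i}|\leq c|D_i|$ and its analogue for $\GG$,
we get
\[
\iint\frac{\hMM_{ct}(D^*\x D'^{*})}{s}\,d\mu\,d\mu'
\leq c\,\Omega(r\leq ct)\ .
\]
The same bound holds for $T$ by~\eqref{e:massT}. The integrals of
$\MM(E)/|D|$ and $\|Z/|D|-C_x^*\|_*$ are at most $c\delta_i$, and
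similarly for $\GG$. The integral of $\MM(Z')/|D'|$ is bounded. So
by~\eqref{e:one} and~\eqref{e:two}, the $L^1$-distance between
$\lk(\gamma,\gamma')/s$ and $T(L)$ is at most
\[
c\Big(\delta_i\,a_i^{-n}+\delta_j'\,b_j^{-n}+a_i+b_j
+\Omega\big(r\leq c(a_i+b_j)\big)\Big)\ .
\]
This tends to zero as $i,j\to\infty$.
\end{proof}

We define the \emph{average asymptotic linking number} of the two
foliations by
\[
\lk(\FF,\GG)=\iint\lk(x,y)\,d\mu(x)\,d\mu'(y)\ .
\]

\begin{thm}\label{t:main}
Let $M$ be a closed oriented manifold of dimension $k+l+1$, with
$k,l\geq1$. Let $(\FF,\nu)$ and $(\GG,\nu')$ be an admissible pair of
measured foliations of dimensions $k$ and $l$, whose Ruelle--Sullivan
cycles are null-homologous over $\R$. Then the average asymptotic linking
number of their leaves exists, is independent of all choices, and
satisfies
\[
\lk(\FF,\GG)=H(\FF,\GG)\ .
\]
\end{thm}
\begin{proof}
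Ergodic sequences and small caps exist by Theorems~\ref{t:pieces}
and~\ref{t:caps}. By~\eqref{e:mean} we have $\int C_x^*\,d\mu=C$ and
$\int C_y'^{*}\,d\mu'=C'$. Since $\Omega$ is finite,
Proposition~\ref{p:limit} and Fubini's theorem give
\[
\lk(\FF,\GG)=\iint(C_x^*\x C_y'^{*})(L)\,d\mu\,d\mu'=(C\x C')(L)\ .
\]
The left hand side does not involve $L$, and the right hand side involves
none of the other choices.
\end{proof}

\begin{rem}
Along a subsequence of the diagonal $i=j$, the $L^1$-errors are summable.
For almost every fixed $v$, the normalised linking numbers then converge
to $\lk(x,y)$ both almost everywhere and in $L^1(\mu\x\mu')$.
\end{rem}

\begin{rem}
Let $\FF$ be a volume-preserving flow and $\GG$ any measured foliation of
codimension two. The pair is admissible by Proposition~\ref{p:adm}(a). If
$b_1(M)=0$, then $\int\lk(x,y)\,d\mu'(y)=(C_x\x C')(L)$ is the asymptotic
linking number of an orbit with $\GG$ in the sense of~\cite{KV}.
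By~\eqref{e:hopf}, Theorem~\ref{t:main} gives the formula proved there. At
the other extreme, Proposition~\ref{p:adm}(b) allows $\FF=\GG$. So every
smooth oriented $k$-dimensional foliation of $M^{2k+1}$ with a non-atomic
null-homologous transverse measure has an asymptotic self-linking number,
however singular the measure is.
\end{rem}

\begin{ex}\label{e:sharp}
Condition (2) of Definition~\ref{d:adm} cannot be dropped, even for smooth
foliations of $S^3$ by circles. Let $\FF$ be the Hopf fibration, and use
coordinates $(s,z)$ on a fibred solid torus. Choose bump functions
$\chi_j$ of radius comparable to $j^{-2}$, with disjoint supports and
$\chi_j(1/j)=1$. For large $j_0$,
\[
\Phi(s,z)=\Big(s,\ z+\sum_{j\geq j_0}\chi_j(z)\,e^{-j}e^{ij^5s}\Big)
\]
extends by the identity to a smooth diffeomorphism of $S^3$. Let
$\GG=\Phi(\FF)$, and give the leaves $K_j=\{z=1/j\}$ and
$K_j'=\Phi(K_j)$ the weight $j^{-2}$, for $j\geq j_0$. All these leaves
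are disjoint, so (1) holds. But $|\lk(K_j,K_j')|\geq j^5-1$, and
$\sum j^{-4}(j^5-1)$ diverges. The asymptotic linking number is not
integrable.
\end{ex}

\section{Godbillon--Vey invariants of nonsingular families}\label{s:GV}

Let $\FF_t$ be a smooth family of codimension one foliations of a closed
oriented four-manifold $M$, defined by nowhere vanishing $1$-forms
$\alpha$ with $d\alpha=\alpha\ww\beta$. Kotschick~\cite{K} introduced the
invariant $TGV(\FF_t)=[\dot\beta\ww\beta\ww d\beta]$, where the dot is the
derivative in $t$. In~\cite{KV} its integral is interpreted as an average
linking number under the assumption $b_1(M)=0$. As noted there, this
forces the Euler characteristic to be positive, so that the interpretation
applies only to families with singularities. We can remove this
restriction.

\begin{cor}
For every such family and every $t$, the integral of $TGV(\FF_t)$ over $M$
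is, up to a universal sign, the average asymptotic linking number of the
kernel foliations of $d(\dot\beta\ww\beta)$ and $d\beta$.
\end{cor}
\begin{proof}
Every $3$-form in dimension four is decomposable. The form $d\beta$ is
decomposable because $\alpha\ww d\beta=0$. The two exact forms thus define
measured foliations of type (S), of dimensions one and two, with
null-homologous Ruelle--Sullivan cycles. The pair is admissible by
Proposition~\ref{p:adm}(a). By~\eqref{e:hopf} its Hopf integral is
$\pm\int_M\dot\beta\ww\beta\ww d\beta$, and Theorem~\ref{t:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} V.~I.~Arnold, \emph{The asymptotic Hopf invariant and its
applications}, Selecta Math. Soviet. \textbf{5} (1986), 327--345.

\bibitem{AK} V.~I.~Arnold and B.~A.~Khesin, \emph{Topological methods in
hydrodynamics}, Springer, 1998.

\bibitem{BC} R.~Bott and A.~S.~Cattaneo, \emph{Integral invariants of
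3-manifolds}, J. Differential Geom. \textbf{48} (1998), 91--133.

\bibitem{BT} R.~Bott and L.~W.~Tu, \emph{Differential forms in algebraic
topology}, Springer, 1982.

\bibitem{CP} J.~Cantarella and J.~Parsley, \emph{A new cohomological
formula for helicity in $\R^{2k+1}$ reveals the effect of a diffeomorphism
on helicity}, arXiv:0903.1465.

\bibitem{CI} G.~Contreras and R.~Iturriaga, \emph{Average linking
numbers}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 1425--1435.

\bibitem{DM} L.~van den Dries and C.~Miller, \emph{Geometric categories
and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{F} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FH} M.~H.~Freedman and Z.-X.~He, \emph{Divergence-free fields:
energy and asymptotic crossing number}, Ann. of Math. \textbf{134} (1991),
189--229.

\bibitem{Ke} A.~S.~Kechris, \emph{Classical descriptive set theory},
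Springer, 1995.

\bibitem{Kh} B.~A.~Khesin, \emph{Geometry of higher helicities}, Mosc.
Math. J. \textbf{3} (2003), 989--1011.

\bibitem{K} D.~Kotschick, \emph{Godbillon--Vey invariants for families of
foliations}, in: Symplectic and contact topology: interactions and
perspectives, Fields Inst. Commun. \textbf{35}, Amer. Math. Soc., 2003.

\bibitem{KV} D.~Kotschick and T.~Vogel, \emph{Linking numbers of measured
foliations}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 541--558.

\bibitem{LS} J.~L.~Lizarbe Chira and P.~A.~Schweitzer, \emph{Asymptotic
linking of volume-preserving actions of $\R^k$}, arXiv:2008.01823.

\bibitem{MP} V.~Mu\~noz and R.~P\'erez-Marco, \emph{Schwartzman cycles and
ergodic solenoids}, arXiv:0910.2837.

\bibitem{R} T.~Rivi\`ere, \emph{High-dimensional helicities and rigidity
of linked foliations}, Asian J. Math. \textbf{6} (2002), 505--533.

\bibitem{S} D.~Sullivan, \emph{Cycles for the dynamical study of foliated
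manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976),
225--255.

\bibitem{T} A.~Tserunyan, \emph{Pointwise ergodic theorem for locally
countable quasi-pmp graphs}, J. Mod. Dyn. \textbf{18} (2022), 609--655.

\bibitem{V} T.~Vogel, \emph{On the asymptotic linking number}, Proc. Amer.
Math. Soc. \textbf{131} (2003), 2289--2297.

\end{thebibliography}

\end{document}
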